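\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Membership Problem in $\Z^n$-free groups]{A short solution of the Membership Problem in groups acting freely on $\Z^n$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolaev and Serbin proved that the Uniform Membership Problem and the Power Problem are decidable in finitely generated groups acting freely on $\Z^n$-trees. We give a short proof based on Britton's lemma and elementary geometry of simplicial trees. It applies to every CSA group obtained from the trivial group by finitely many HNN-extensions over finitely generated abelian subgroups. The algorithm can be found from any finite presentation of a $\Z^n$-free group.
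\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper contains an elementary proof of the theorem of Nikolaev and Serbin \cite{NS} on decision problems for subgroups of groups acting freely on $\Z^n$-trees ({\em $\Z^n$-free groups}).

\subsection{The Membership and Power Problems}

Let $G$ be a finitely generated group, and let $g, h_1, \ldots, h_r \in G$ be given by words in its generators. Put $H = \langle h_1, \ldots, h_r \rangle$. The {\em Uniform Membership Problem} asks whether $g \in H$, and the {\em Power Problem} asks whether $g^l \in H$ for some $l \neq 0$. In free groups both are solved by Stallings' foldings \cite{St}, whereas membership can be undecidable in a hyperbolic group \cite{R}.

Kapovich, Weidmann and Myasnikov \cite{KWM} extended foldings to graphs of groups, and Lohrey and Steinberg \cite{LS} replaced their folding moves by a simple saturation procedure in the style of Benois \cite{Be}. For these methods to apply, one must be able to intersect cosets with edge groups inside the vertex groups. To iterate them along a hierarchy, one must therefore show that this ability passes to the next level. Bumagin and Macdonald \cite{BM} did so for iterated centralizer extensions of locally quasiconvex hyperbolic groups. Their algorithm reads successive powers of an element in a folded graph, and its termination is derived from local relative quasiconvexity.

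\subsection{$\Z^n$-free groups}

By a theorem of Bass \cite{Ba}, finitely generated $\Z^n$-free groups have hierarchies with abelian edge groups. The obstacle just described is pointed out in \cite{NS}. It is overcome there by passing to a regular completion, developing normal forms for infinite words, and folding graphs on all levels of the hierarchy at once.

There is another route to the Membership Problem. These groups are hyperbolic relative to abelian subgroups \cite{Gu}, so their finitely generated subgroups are relatively quasiconvex by Bigdely and Wise \cite{BW}, and the algorithm of Kharlampovich and Weil \cite{KW} applies. That algorithm rests in turn on automatic structures and on a separation theorem for relatively quasiconvex subgroups.

We use neither infinite words nor relative hyperbolicity. Instead we prove the following two statements together, by induction along a chain of HNN-extensions.
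\begin{itemize}
\item One can compute the preimage of a coset $Hg$ under any homomorphism $\Z^m \to G$.
\item In $H \backslash G$, the orbits of two non-commuting finitely generated abelian subgroups have finite intersection.
\end{itemize}
The first statement solves both problems, and the second makes the algorithm stop. The action on a $\Z^n$-tree serves only to provide the chain and the CSA property.

Several ingredients have predecessors. Lemma \ref{le:sat} is the saturation argument of \cite{LS}, reproved here in the form we need. The idea of following the powers of an element until they leave a finite graph or close up occurs in \cite{NS} and \cite{BM}. The second statement above is a coordinate-free version of the finiteness lemma used for this purpose in \cite{NS}; see also the coset interaction conditions of \cite{DLLRW}. The simplification comes from its direct proof in Subsection \ref{ss:F}, and from the fact that with it an unstructured search can replace the reading procedures. The results on $\Z^n$-free groups are stated in Section \ref{sec:res}.

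\section{Preliminaries}

\subsection{Free actions on $\Z^n$-trees}

Throughout, $\Z^n$ is ordered lexicographically and free actions have no inversions. A group is {\em CSA} if its maximal abelian subgroups are malnormal. This property passes to subgroups and has the following two consequences.
\begin{enumerate}
\item[(S1)] Commutation is transitive on non-trivial elements, and hence on non-trivial abelian subgroups.
\item[(S2)] If $c$ commutes with $a c a^{-1}$, then $c$ commutes with $a$.
\end{enumerate}
We quote two classical results; both are also recorded in the survey \cite{KMS}.

\begin{thm}[{\cite{Ba}, \cite[Chapter 5]{Ch}}]
\label{th:basic}
The class of $\Z^n$-free groups is closed under subgroups and free products, and contains all free groups. Every $\Z^n$-free group is CSA, and its abelian subgroups are free abelian of rank at most $n$. Every $\Z$-free group is free.
\end{thm}

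\begin{thm}[{\cite[Theorem 4.9]{Ba}}]
\label{th:bass}
For $n \geqslant 2$, every $\Z^n$-free group is the fundamental group of a graph of groups with $\Z^{n-1}$-free vertex groups and abelian edge groups.
\end{thm}

\subsection{Abelian HNN-chains}

\begin{defn}
An {\em abelian HNN-chain} of length $N$ for $G$ is a series $1 = G_0 < G_1 < \cdots < G_N = G$ in which
\begin{equation}
\label{eq:chain}
G_i = \langle G_{i-1}, t_i \mid t_i^{-1} \gamma_i(z) t_i = \delta_i(z),\ z \in \Z^{k_i} \rangle,
\end{equation}
where $k_i \geqslant 0$ and $\gamma_i, \delta_i : \Z^{k_i} \to G_{i-1}$ are homomorphisms with the same kernel.
\end{defn}

Letting $z$ run over a basis, we obtain a finite presentation of $G$ on the generators $t_1, \ldots, t_N$. This is how a chain is given to an algorithm.

\begin{lem}
\label{le:chain}
If $G$ is a finitely generated $\Z^n$-free group, then for some free group $F$ of finite rank the group $G * F$ is CSA and has an abelian HNN-chain.
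\end{lem}
\begin{proof}
By Theorem \ref{th:basic}, $G * F$ is CSA for every $F$. We construct the chain by induction on $n$. For $n = 1$ the group $G$ is free, and we take all $k_i = 0$.

For $n \geqslant 2$ take the graph of groups from Theorem \ref{th:bass}. Its edge groups are finitely generated. The generators of $G$ involve only finitely many edges and finitely many elements of vertex groups. So we may pass to a finite connected subgraph, and shrink each vertex group $G_v$ to the subgroup generated by these elements and the incident edge groups. By the normal form theorem the fundamental group is still $G$.

Add new edges, with trivial edge groups, forming a tree on the same set of vertices. Computed with an old maximal subtree, the new fundamental group is $G * F_0$, where $F_0$ is free of finite rank. Computed with the new tree, it is obtained from the free product of the groups $G_v$ by one HNN-extension for each old edge. By induction each $G_v * F_v$ has a chain, for some free group $F_v$ of finite rank. Concatenate these chains and then adjoin the stable letters of the old edges. This gives a chain for the free product of $G$, $F_0$ and all the $F_v$.
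\end{proof}

\subsection{The Bass--Serre tree}
\label{ss:tree}

Consider the last step of a chain, written without indices:
\begin{equation}
\label{eq:hnn}
G = \langle B, t \mid t^{-1} \gamma(z) t = \delta(z),\ z \in \Z^k \rangle.
\end{equation}
Let $T$ be its Bass--Serre tree \cite{Se}, with vertex set $G/B$ and base vertex $o = B$. The vertex stabilizers $G_v$ are conjugate to $B$, and the edge stabilizers $G_e$ are finitely generated abelian. The distance $d(o, go)$ is the number of letters $t^{\pm 1}$ in a Britton-reduced word for $g$.

A subgroup is {\em elliptic} if it fixes a vertex. An element fixing no vertex is {\em hyperbolic}; it translates a unique line, its {\em axis}. We use the following standard facts.
\begin{itemize}
\item A finitely generated abelian group without hyperbolic elements is elliptic.
\item The centralizer of a hyperbolic element acts on its axis by translations.
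\item An element $a$ is hyperbolic with $o$ on its axis if and only if $d(o, a^2 o) = 2 d(o, ao) > 0$.
\item Three pairwise intersecting subtrees have a common vertex.
\end{itemize}

Let $H = \langle h_1, \ldots, h_r \rangle$. An {\em $H$-core} is a non-empty $H$-invariant subtree of $T$ with finitely many $H$-orbits of edges. Any finitely many vertices $g_1 o, \ldots, g_s o$ lie in an $H$-core. Indeed, let $P$ be the set of elements represented by prefixes, including the empty one, of the words $h_j$ and $g_j$. Then $Po$ spans a finite subtree $K$ containing $o$ and all the $h_j o$. Hence $HK$ is connected, and it is an $H$-core with vertex set $HPo$.

\section{Cosets in abelian HNN-chains}

By a {\em coset} we mean the empty set or a set $Hg$ with $H$ finitely generated. A non-empty coset is given by $g$ and generators of $H$. Left and right translates of cosets are cosets, and so are their preimages under homomorphisms $\Z^m \to G$. Such a homomorphism is given by the images of a basis. Cosets in $\Z^m$ satisfy the ascending chain condition. Integer linear algebra allows one to compare and intersect them, and to find the smallest coset containing finitely many given ones.

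\begin{defn}
Let $G$ act on $H \backslash G$ on the right. A subgroup $A \leqslant G$ {\em covers} a set $\Sigma \subseteq H \backslash G$ if $\Sigma$ is contained in finitely many $A$-orbits.
\end{defn}

A subgroup covering an infinite set is non-trivial. If $A$ and $A'$ both cover an infinite set $\Sigma$, then some infinite subset of $\Sigma$ lies in $xA \cap xA'$ for a single point $x$. Replacing $\Sigma$ by this subset and $H$ by the stabilizer of $x$, which is conjugate to $H$, we can arrange that
\begin{equation}
\label{eq:base}
g \in HA \cap HA' \quad \text{whenever } Hg \in \Sigma.
\end{equation}

\begin{thm}
\label{th:main}
Let $G$ be a CSA group with an abelian HNN-chain of length $N$. Then the following statements hold.
\begin{itemize}
\item[${\bf C}(N)$] Given the chain, a coset $U \subseteq G$ and a homomorphism $\alpha : \Z^m \to G$, one can compute the coset $\alpha^{-1}(U)$.
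\item[${\bf F}(N)$] Let $H \leqslant G$ be finitely generated. If two finitely generated abelian subgroups of $G$ cover the same infinite subset of $H \backslash G$, then they commute.
\end{itemize}
\end{thm}

Both statements are trivial for $N = 0$. For the rest of this section $G$ is written as in (\ref{eq:hnn}), and ${\bf C}(N-1)$ and ${\bf F}(N-1)$ are assumed. In particular they hold for $B$.

\subsection{Intersections with the base group}

\begin{lem}[cf.\ \cite{LS}]
\label{le:sat}
For every coset $U \subseteq G$, the set $U \cap B$ is a coset in $B$, and it can be computed. In particular, finitely generated subgroups of $G$ have finitely generated intersections with vertex stabilizers.
\end{lem}
\begin{proof}
We use finite directed graphs whose edges are labeled by $t$ ({\em $t$-edges}) or by elements of $B$. An edge crossed backwards contributes the inverse of its label, and the {\em value} of a path is the product of the labels read. For vertices $p, q$, let $U(p,q) \subseteq B$ be the set of values of paths from $p$ to $q$ that avoid $t$-edges. This is a coset, which can be read off from a spanning forest of the graph with its $t$-edges removed.

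Let $U = \langle h_1, \ldots, h_r \rangle g$. Start with loops spelling $h_1, \ldots, h_r$ at a vertex $p_0$, and an arc spelling $g$ from $p_0$ to a vertex $q_0$. The values of all paths from $p_0$ to $q_0$ form the set $U$.

For each ordered pair of $t$-edges $p \to p'$ and $q \to q'$, possibly equal, use ${\bf C}(N-1)$ to compute
$$W = \gamma^{-1}(U(p,q)), \qquad W' = \delta^{-1}(U(p',q')).$$
If there is $z \in W \setminus W'$, add an edge $p' \to q'$ labeled $\delta(z)$. If there is $z \in W' \setminus W$, add an edge $p \to q$ labeled $\gamma(z)$. Since $t^{-1} \gamma(z) t = \delta(z)$, the label of the new edge is already the value of a path with the same endpoints. So the set of values of paths from $p_0$ to $q_0$ remains $U$.

Repeat this step. The vertices and $t$-edges never change, so we are following a fixed finite family of cosets in $\Z^k$. None of them shrinks, and at each step one of them grows. The process therefore stops, with $W = W'$ for every pair.

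We claim that now $U \cap B = U(p_0, q_0)$. The inclusion $\supseteq$ is clear. For $b \in U \cap B$, take a path from $p_0$ to $q_0$ of value $b$ crossing $t$-edges as few times as possible. If it crosses any, Britton's lemma gives a subpath reading $t^{-1} \gamma(z) t$ or $t \delta(z) t^{-1}$ whose middle part avoids $t$-edges. For the corresponding pair of $t$-edges we have $z \in W = W'$. So the subpath can be replaced by one with the same endpoints and value that avoids $t$-edges, contrary to minimality.
\end{proof}

\subsection{Induction step for ${\bf F}(\cdot)$}
\label{ss:F}

In this subsection $H \leqslant G$ is finitely generated. Let $S$ be an $H$-core, $e$ an edge of $T$, and $\Sigma \subseteq H \backslash G$. Since $Hge = Hg'e$ if and only if $g' \in HgG_e$, we have:
\begin{equation}
\label{eq:cover}
\text{if $ge \subseteq S$ whenever $Hg \in \Sigma$, then $G_e$ covers $\Sigma$.}
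\end{equation}

\begin{lem}
\label{le:ell}
If two elliptic finitely generated abelian subgroups $E, E'$ cover the same infinite set $\Sigma \subseteq H \backslash G$, then they commute.
\end{lem}
\begin{proof}
Arrange (\ref{eq:base}) for $E$ and $E'$. Let $E$ fix $v$ and $E'$ fix $v'$. Let $e_1, \ldots, e_s$ be the consecutive edges of $[v,v']$, and let $S$ be an $H$-core containing $v$ and $v'$. If $Hg \in \Sigma$, then $gv \in Hv$ and $gv' \in Hv'$, so $g[v,v'] \subseteq S$. By (\ref{eq:cover}), each of the abelian groups
$$E,\ G_{e_1},\ \ldots,\ G_{e_s},\ E'$$
covers $\Sigma$. In particular they are all non-trivial.

Two consecutive groups in this list lie in a common vertex stabilizer $G_w \cong B$. They both cover an infinite subset of a single $G_w$-orbit. That orbit has the form $H_1 \backslash G_w$, where $H_1$ is finitely generated by Lemma \ref{le:sat}. So the two groups commute by ${\bf F}(N-1)$, and (S1) finishes the proof.
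\end{proof}

For a hyperbolic element $a$ with axis $L$, let $C_a$ be its centralizer, which is abelian by (S1). Let $E_a$ be the kernel of the action of $C_a$ on $L$. Then $C_a / E_a$ is infinite cyclic. The group $E_a$ lies in an edge stabilizer, so it is elliptic and finitely generated.

\begin{lem}
\label{le:axis}
Let $a$ be hyperbolic with axis $L$, and let $S$ be an $H$-core. If $S \cap L$ is infinite, then $c a^M \in H$ for some $c \in E_a$ and $M \geqslant 1$.
\end{lem}
\begin{proof}
The subtree $S \cap L$ contains a ray. The conclusion is unchanged if $a$ is replaced by $a^{-1}$, so we may assume that $a^i e \subseteq S$ for some edge $e$ of $L$ and all $i \geqslant 0$. Put $\Sigma = \{ Ha^i \mid i \geqslant 0 \}$. If $\Sigma$ is finite, then $H$ contains a positive power of $a$ and we take $c = 1$.

Suppose $\Sigma$ is infinite. By (\ref{eq:cover}) it is covered by $G_e$ and by $G_{ae} = a G_e a^{-1}$. These groups commute by Lemma \ref{le:ell}, so $G_e$ commutes with $a$ by (S2). Thus $G_e \leqslant C_a$, and since $G_e$ fixes an edge of $L$, we get $G_e \leqslant E_a$. As $G_e$ covers $\Sigma$, there are $i < j$ and $c \in G_e$ with $Ha^i = Ha^j c$. Then $c a^{j-i} \in H$.
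\end{proof}

\begin{proof}[Proof of ${\bf F}(N)$]
Suppose that finitely generated abelian subgroups $A, A'$ cover an infinite set $\Sigma$ and do not commute. Arrange (\ref{eq:base}). It suffices to show that $\Sigma$ is covered by an elliptic finitely generated abelian subgroup $E$ commuting with $A$. Indeed, by symmetry there is then such a subgroup $E'$ for $A'$. The groups $A, E, E', A'$ are non-trivial, and $E$ commutes with $E'$ by Lemma \ref{le:ell}. This contradicts (S1).

If $A$ is elliptic, take $E = A$. Otherwise $A$ contains a hyperbolic element $a$, with axis $L$, and $A \leqslant C_a$. We show that $E = E_a$ covers $\Sigma$.

\smallskip

{\bf Case 1.} $H$ contains an element $c a^M$ with $c \in E_a$ and $M \geqslant 1$. Then $\langle c a^M \rangle E_a$ has finite index in the abelian group $C_a$. So $HC_a$ is a finite union of double cosets $HgE_a$, and $E_a$ covers $\Sigma$.

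\smallskip

{\bf Case 2.} $H$ contains no such element. Neither does $A'$, since by (S1) no non-trivial element of $A'$ commutes with $a$. Fix a vertex $v \in L$, an $H$-core $S \ni v$ and an $A'$-core $S' \ni v$. By Lemma \ref{le:axis}, applied to $H$ and to $A'$, both $S \cap L$ and $S' \cap L$ are finite.

Every point of $\Sigma$ has the form $Hg$, where $g \in A$ and $g = h a'$ with $h \in H$, $a' \in A'$. The subtrees $S$, $gS'$ and $L$ intersect pairwise, because
$$v \in S \cap L, \qquad gv \in gS' \cap L, \qquad hv = g (a')^{-1} v \in S \cap gS'.$$
So they have a common vertex. Since $gL = L$, this means that $g(S' \cap L)$ meets $S \cap L$. Only finitely many translations of $L$ make these two finite sets meet. Hence the elements $g$ lie in finitely many cosets of $E_a$, and $E_a$ covers $\Sigma$.
\end{proof}

\subsection{Induction step for ${\bf C}(\cdot)$}

Lemma \ref{le:sat}, applied to one-element cosets, lets us recognize elements of $B$ and rewrite them in the generators of $B$. Together with ${\bf C}(N-1)$, this solves the Word Problem in $G$ and makes Britton reduction effective. So distances in $T$ can be computed. Moreover, if $\alpha(\Z^m) \leqslant B$, then we can compute $\alpha^{-1}(U) = \alpha^{-1}(U \cap B)$. We call this the {\em elliptic case}.

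\begin{proof}[Proof of ${\bf C}(N)$]
Let $U = Hg$. We are free to change the basis of $\Z^m$ and to conjugate $\alpha$ and $U$ by the same element. If $\alpha(\Z^m)$ is elliptic, such a conjugation leads to the elliptic case. Otherwise $\alpha(\Z^m)$ translates a line $L$, which gives a non-zero homomorphism $\Z^m \to \Z$. Choose a basis whose first $m-1$ vectors span the kernel, and conjugate so that $o \in L$. Then
\begin{equation}
\label{eq:form}
\alpha(z,i) = \alpha_0(z) a^i \qquad (z \in \Z^{m-1},\ i \in \Z),
\end{equation}
where $\alpha_0(\Z^{m-1}) \leqslant B$ and $a$ is hyperbolic with $o$ on its axis $L$. Both of these situations can be recognized. So by trying all bases and conjugators we reach one of them, and we may assume (\ref{eq:form}).

For each $i$, the elliptic case computes the {\em $i$-th slice}
$$\{ (z,i) \mid \alpha_0(z) \in U a^{-i} \}$$
of $\alpha^{-1}(U)$. It remains to reduce to finitely many slices.

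Let $S$ be the $H$-core containing $o$ and $go$ constructed in Subsection \ref{ss:tree}, with vertex set $HPo$. A vertex $wo$ lies in $S$ if and only if $w^{-1} H p \cap B \neq \emptyset$ for some $p \in P$, and Lemma \ref{le:sat} decides this. Search in parallel for
\begin{enumerate}
\item[(a)] an integer $M \geqslant 1$ such that $a^M o \notin S$ and $a^{-M} o \notin S$;
\item[(b)] an integer $M \geqslant 1$ and an element $c \in B$ commuting with $\alpha(\Z^m)$ such that $c a^M \in H$.
\end{enumerate}
For (b) we enumerate $M$, $c$ and the elements of $H$, and use the Word Problem. If $S \cap L$ is finite, then (a) succeeds. Otherwise (b) succeeds by Lemma \ref{le:axis}, because $E_a$ fixes $o$ and $E_a, \alpha(\Z^m)$ both lie in the abelian group $C_a$.

Suppose (a) succeeds. If $\alpha(z,i) \in Hg$, then $a^i o = \alpha(z,i) o \in Hgo \subseteq S$. Since $S \cap L$ is connected and contains $o$, it follows that $|i| < M$. So $\alpha^{-1}(U)$ is the smallest coset containing the slices with $|i| < M$.

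Suppose (b) succeeds. Define a homomorphism $\beta : \Z \times \Z^m \to G$ by
$$\beta(y,z,i) = c^y \alpha_0(z) a^i.$$
It again has the form (\ref{eq:form}), so its slices can be computed. For $u = (1,0,M)$ we have $\beta(u) \in H$, and therefore $\beta^{-1}(U)$ is invariant under translation by $\Z u$. Thus $\beta^{-1}(U) = Y + \Z u$, where $Y$ is the smallest coset containing its slices with $0 \leqslant i < M$. Intersecting with the subgroup $y = 0$ gives $\alpha^{-1}(U)$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Results and conclusions}
\label{sec:res}

\subsection{Remarks on effectiveness}
\label{ss:eff}

The algorithm ${\bf C}(N)$ uses only the presentation (\ref{eq:chain}), and no lengths or actions on $\Z^n$-trees have to be computed. It involves unbounded searches, and we make no claim about its complexity.

The CSA property was used only to show that one of the searches (a), (b) succeeds. So the algorithm can be run on an arbitrary abelian HNN-chain, and by induction on $N$ its answer is correct whenever it stops.

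In \cite{NS} a $\Z^n$-free group is said to be given by an {\em effective HNN-chain} if the input includes a series of the type constructed in \cite{KMRS}. Such a series starts with a free group of finite rank, and each step is a multiple HNN-extension over abelian subgroups with specified finite generating sets. Adjoining the free generators and the stable letters one at a time turns it into an abelian HNN-chain.

\subsection{Solving the Membership and Power Problems}

The first two theorems below are the main results of \cite{NS}.

\begin{thm}
\label{th:fixed}
The Uniform Membership Problem and the Power Problem are decidable in every finitely generated $\Z^n$-free group $G$.
\end{thm}
\begin{proof}
Fix a chain for $G * F$ as in Lemma \ref{le:chain}, and fix words in its generators representing the generators of $G$. Given $g$ and $H = \langle h_1, \ldots, h_r \rangle$, apply Theorem \ref{th:main} to the coset $H$ and the homomorphism $l \mapsto g^l$. This computes $d \geqslant 0$ such that
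$$\{ l \in \Z \mid g^l \in H \} = d\,\Z.$$
Now $g \in H$ if and only if $d = 1$, and $g^l \in H$ for some $l \neq 0$ if and only if $d \neq 0$.
\end{proof}

\begin{thm}
\label{th:unif}
A single algorithm solves both problems for all $\Z^n$-free groups given by effective HNN-chains, with the chain as part of the input.
\end{thm}
\begin{proof}
The group is CSA by Theorem \ref{th:basic}, and the input provides an abelian HNN-chain for it. Compute $d$ as in the previous proof.
\end{proof}

The question whether a presentation alone is enough is raised in \cite[Section 5.1]{NS}. It is, because the algorithm can be used to verify its own chains. Similar enumeration arguments appear in \cite{GW} and \cite{BM}.

\begin{thm}
A single algorithm solves both problems for all finite presentations of groups that are $\Z^n$-free for some $n$, with the presentation as part of the input.
\end{thm}
\begin{proof}
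Let $G$ be the given group. Using Tietze transformations, enumerate all finite presentations of the groups $G * F$, with $F$ free of finite rank, keeping track of words for the generators of $G$. Retain those of the form
$$\langle t_1, \ldots, t_N \mid t_i^{-1} c_{ij} t_i = d_{ij},\ 1 \leqslant i \leqslant N,\ 1 \leqslant j \leqslant k_i \rangle,$$
where $c_{ij}$ and $d_{ij}$ are words in $t_1, \ldots, t_{i-1}$.

Test each of them as follows, for $i = 1, \ldots, N$ in turn. Suppose the first $i-1$ steps have been shown to form an abelian HNN-chain for a group $G_{i-1}$. Run ${\bf C}(i-1)$ to check that the $c_{ij}$ commute pairwise in $G_{i-1}$, that the $d_{ij}$ do as well, and that the two resulting homomorphisms $\Z^{k_i} \to G_{i-1}$ have the same kernel.

By Subsection \ref{ss:eff}, a presentation that passes all the tests is an abelian HNN-chain. The chain from Lemma \ref{le:chain} does pass, since its terms are CSA. Running the tests for all presentations in parallel, we therefore find a chain for some $G * F$. This group is CSA, and we finish as in Theorem \ref{th:fixed}.
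\end{proof}

\end{document}
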